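\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mr}{\mathrm}
\newcommand{\br}{\bar{\rho}}
\newcommand{\vpi}{\varpi}
\newcommand{\gal}[1]{\Gamma_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{A Determinant Bound for Adjoint Selmer Groups of Hilbert Modular Forms}
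\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khare and Patrikis have given an explicit bound for the length of the adjoint Selmer group, with divisible coefficients, of a Hilbert modular form satisfying the Taylor--Wiles hypothesis. We give a short proof of their theorem, using one set of Taylor--Wiles primes and no patching. The first-order variation of the Hecke action along the diamond operators defines an alternating form on the cotangent space of the deformation ring, and the value of this form on the diamond operators generates the congruence ideal. Taking a determinant bounds the length of the Selmer group by the length of the congruence module plus local terms. This implies the bound of Khare and Patrikis.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field, and let $\rho\colon\gal{F}\to\mr{GL}_2(\OO)$ be a $p$-adic Galois representation attached to a regular C-algebraic cuspidal automorphic representation $\Pi$ of $\mr{GL}_2(\mathbb{A}_F)$. Here $\OO$ is the ring of integers of a sufficiently large finite extension $E/\Q_p$, with uniformizer $\vpi$ and residue field $k$. Let $S$ consist of the infinite places, the places above $p$, and the places where $\Pi$ ramifies, so that $\rho$ factors through the Galois group $\gal{F,S}$ with ramification restricted to $S$. Put $W=\ad^0(\rho)$, and write $W_E$, $W_{E/\OO}$ and $W_m$ for its tensor products with $E$, $E/\OO$ and $\OO/\vpi^m$. The conjectures of Bloch and Kato \cite{BK} predict that the group $H^1_g(\gal{F,S},W_E)$ of classes that are de Rham above $p$ is zero. They also tie the size of the Selmer groups of $W_{E/\OO}$ to an adjoint $L$-value, and hence to congruences between $\Pi$ and other automorphic representations.

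For $F=\Q$, and under restrictions at $p$, exact formulas were obtained by Wiles and Taylor--Wiles \cite{Wiles,TW} and by Diamond--Flach--Guo \cite{DFG}. The vanishing of $H^1_g$ is known much more widely, through work of Kisin \cite{KisinGeo}, Allen \cite{Allen}, Newton--Thorne \cite{NT} and A'Campo--Hevesi--Thorne--Whitmore \cite{AHTW}, among others. Recently Khare and Patrikis \cite{KP}, developing the method of \cite[Chapter 3]{Wiles}, found an explicit upper bound with divisible coefficients that requires no local hypothesis on $\Pi$. The purpose of this paper is to give a simpler proof of their theorem.

To state it, suppose that $[F:\Q]$ is even; odd degree is treated in Theorem \ref{basechange}. Then $\Pi$ transfers to the quaternion algebra ramified exactly at the infinite places. Let $M_\emptyset$ be the module of integral quaternionic forms whose level is the conductor of $\Pi$, localized at $\br$. Let $\T_\emptyset$ be its Hecke algebra, $\lambda\colon\T_\emptyset\to\OO$ the eigencharacter of $\Pi$, and $I=\ker(\lambda)$ (see \S\ref{setup}). The congruence module is
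\[
\Psi_\lambda(M_\emptyset)=M_\emptyset\big/\bigl(M_\emptyset[I]+M_\emptyset[\Ann_{\T_\emptyset}(I)]\bigr).
\]
Writing $\lg$ for length over $\OO$, define integers $\psi$, $a_\emptyset$, $b_\emptyset$, $j_\emptyset$ by
\begin{gather*}
\psi=\lg\Psi_\lambda(M_\emptyset),\qquad
a_\emptyset=\lg\,(M_\emptyset/IM_\emptyset)_{\mr{tor}},\qquad
b_\emptyset=\lg(IM_\emptyset/I^2M_\emptyset),\\
\vpi^{j_\emptyset}\OO=\Ann_\OO(IM_\emptyset/I^2M_\emptyset)\,\Ann_\OO\bigl((M_\emptyset/IM_\emptyset)_{\mr{tor}}\bigr)^2 .
\end{gather*}
The Selmer conditions $\mc{D}_S$ of \cite{KP}, recalled in \S\ref{tw}, are potentially semistable above $p$ and unrestricted at the other places of $S$. For $v$ in the set $S_f$ of finite places of $S$, let $C_v$ be the cotangent module at $\rho$ of the corresponding local lifting ring. Let $c_v$ be the length of $(C_v)_{\mr{tor}}$ and $t_v$ its minimal number of generators. With $W_1^*=\Hom_k(W_1,k(1))$, set
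\begin{gather*}
c_S=\sum_{v\in S_f}c_v,\qquad
r=\dim_k H^1_{\mc{D}_S^\perp}(\gal{F,S},W_1^*)+\sum_{v\in S_f}t_v,\\
d_r=r(j_\emptyset+a_\emptyset)+b_\emptyset-\psi .
\end{gather*}

\begin{thm}\label{main}
Suppose that:
\begin{itemize}
\item $[F(\zeta_p):F]>2$;
\item $\br|_{\gal{F(\zeta_p)}}$ is absolutely irreducible;
\item when $p=5$ and the projective image of $\br$ is $\mr{PGL}_2(\mathbb{F}_5)$, the field cut out by the projective representation does not contain $\zeta_5$.
\end{itemize}
Then $H^1_g(\gal{F,S},W_E)=0$, the group $H^1_{\mc{D}_S}(\gal{F,S},W_{E/\OO})$ is finite, and
\[
\lg H^1_{\mc{D}_S}(\gal{F,S},W_{E/\OO})\ \leq\ c_S+\psi\ \leq\ c_S+d_r .
\]
\end{thm}

\begin{rmk}
With the bound $c_S+d_r$, this is \cite[Theorem 1.1]{KP}. The intermediate bound is what our argument naturally produces, and it is attained when $c_S=0$ (Corollary \ref{twosided}). We make no claim of priority for it. An inequality of this kind can be extracted from the work of Iyengar--Khare--Manning, by patching and then applying the invariance of the Wiles defect under regular sequences \cite[Theorem 8.2]{IKM}; see also \cite{IKM2}. That route passes through congruence modules in higher codimension and a structure theorem for an Ext-algebra \cite[Theorem 6.8]{IKM}. Our contribution is the proof.
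\end{rmk}

Here is the method. Take a single Taylor--Wiles set $Q$ of level $n>c_S+\psi$ that kills the dual Selmer group, and put $q=|Q|$. Modulo a submodule of length at most $c_S$, the cotangent space $\Phi_Q$ of the deformation ring has $q$ generators. The Selmer group is dual to the quotient of $\Phi_Q$ by $q$ elements $y_1,\dots,y_q$ coming from the diamond operators. So we have to bound a $q\times q$ determinant. We write down an alternating $q$-linear form $\omega$ on $\Phi_Q$, with values in $\OO/\vpi^n$, such that $\omega(y_1,\dots,y_q)$ has valuation $\psi$. The determinant then has valuation at most $\psi$.

We share with \cite{KP} the standard facts about Taylor--Wiles primes (Proposition \ref{standard}) and about local tangent spaces (Lemma \ref{local}), and we use no result of that paper. Lemma \ref{form} and Proposition \ref{det} replace its construction of self-dual pairings, its computation of congruence modules at auxiliary level, and its kernel and cokernel estimates for the Hecke cotangent spaces. Moreover, we need global duality only modulo $\vpi$, and the size of $Q$ plays no role.

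The idea that one Taylor--Wiles set and a determinant can take the place of patching is due to Brochard \cite[Lemma 2.1 and \S3]{Brochard}, who used it to prove freeness and $R=\T$ in the minimal case. The expression for $\omega$ is the antisymmetrization of a cup product of derivations, familiar from Hochschild cohomology \cite{HKR}. A similar expression, with a trace in place of our matrix coefficient, appears in Lipman's construction of residues \cite{Lipman}. Our count of generators is a variant of Kisin's presentation of global deformation rings over local ones \cite[\S3.2]{KisinFF}.

\section{Setup and preliminary algebra}\label{setup}

Let $D$ be the quaternion algebra over $F$ ramified exactly at the infinite places, and identify $(D\otimes\mathbb{A}_F^\infty)^\times$ with $\mr{GL}_2(\mathbb{A}_F^\infty)$. Let $\pi$ be the Jacquet--Langlands transfer of $\Pi$, and let $U$ be its conductor subgroup, so that $\dim(\pi^\infty)^U=1$. The isomorphism $\overline{\Q}_p\cong\mathbb{C}$ used to define $\rho$ turns the central character of $\pi$ into a $p$-adic character $\chi$, and turns $\pi_\infty^\vee$ into an algebraic representation of $\mr{GL}_2(F\otimes\Q_p)$ over $E$. Fix any $U_p$-stable lattice $L$ in this representation. For an open subgroup $V\subset U$, let $S(V,\OO)$ be the module of functions
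\[
h\colon D^\times\backslash\mr{GL}_2(\mathbb{A}_F^\infty)\to L,\qquad
h(gzu)=\chi(z)u_p^{-1}h(g)\quad\bigl(z\in(\mathbb{A}_F^\infty)^\times,\ u\in V\bigr).
\]
The operators $T_v$ for $v\notin S$ generate a reduced finite flat $\OO$-algebra of endomorphisms of $S(U,\OO)$, with a character $\lambda$ given by $\pi$. Localizing at $\ker(\lambda\bmod\vpi)$ gives $\T_\emptyset$ and $M_\emptyset$.

Since $\T_\emptyset$ is reduced, $\T_\emptyset[1/p]=E\times I[1/p]$, the first factor being $\Ann(I)[1/p]$. By strong multiplicity one, the summand of $M_\emptyset[1/p]$ belonging to the first factor is a line. We may therefore choose a generator $\varphi$ of $M_\emptyset[I]$ and an $\OO$-linear surjection $\ell\colon M_\emptyset\to\OO$ with kernel $M_\emptyset\cap IM_\emptyset[1/p]=M_\emptyset[\Ann(I)]$. Then
\begin{equation}\label{eigen}
I\varphi=0,\qquad \ell(IM_\emptyset)=0,\qquad \Psi_\lambda(M_\emptyset)\cong\OO/\ell(\varphi),\qquad \ell(\varphi)\neq0 .
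\end{equation}

The comparison of the two bounds in Theorem \ref{main} rests on the usual Fitting ideal argument.

\begin{lemma}\label{compare}
If $I/I^2$ can be generated by $r$ elements, then $\psi\leq b_\emptyset\leq r(j_\emptyset+a_\emptyset)$. In particular $\psi\leq d_r$.
\end{lemma}

\begin{proof}
The ideal $\Fitt_{\T_\emptyset}(IM_\emptyset)$ kills $IM_\emptyset$, and $\lambda$ maps it onto $\Fitt_\OO(IM_\emptyset/I^2M_\emptyset)=\vpi^{b_\emptyset}\OO$. Choose $t$ in it with $\lambda(t)=\vpi^{b_\emptyset}$, and $m\in M_\emptyset$ with $\ell(m)=1$. Then $tm\in M_\emptyset[I]=\OO\varphi$ and $\ell(tm)=\vpi^{b_\emptyset}$, so $\psi\leq b_\emptyset$.

Next, $IM_\emptyset/I^2M_\emptyset$ is a sum of $r$ homomorphic images of $M_\emptyset/IM_\emptyset\cong\OO\oplus(M_\emptyset/IM_\emptyset)_{\mr{tor}}$. Each is killed by $\vpi^{j_\emptyset}$, and so has length at most $j_\emptyset+a_\emptyset$. This gives the second inequality. Finally $d_r\geq 2b_\emptyset-\psi\geq\psi$.
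\end{proof}

We turn to the algebra at the center of the proof. Fix integers $n\geq1$ and $q\geq0$, and put
\[
A=\OO/\vpi^n,\qquad \Lambda=A[\epsilon_1,\dots,\epsilon_q]/(\epsilon_1,\dots,\epsilon_q)^2 .
\]
Let $B$ be a commutative $\OO$-algebra and $J\subset B$ an ideal. Let
\[
X=X_0+\epsilon_1X_1+\dots+\epsilon_qX_q\colon B\to\Mat_s(\Lambda)
\]
be a homomorphism of $\OO$-algebras, each $X_i$ taking values in $\Mat_s(A)$. Multiplicativity of $X$ gives the Leibniz rule
\begin{equation}\label{leibniz}
X_i(xy)=X_0(x)X_i(y)+X_i(x)X_0(y)\qquad(1\leq i\leq q).
\end{equation}
For the rest of this section, $\ell$ and $\varphi$ denote any row vector and column vector over $A$ such that
\begin{equation}\label{killed}
\ell X_0(x)=0\quad\text{and}\quad X_0(x)\varphi=0\qquad\text{for all }x\in J.
\end{equation}

\begin{lemma}\label{form}
For $q\geq 1$, the formula
\[
\omega(x_1,\dots,x_q)=\sum_{\tau\in\mf{S}_q}\sgn(\tau)\,\ell\,X_1(x_{\tau(1)})\cdots X_q(x_{\tau(q)})\,\varphi
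\]
defines an alternating $\OO$-multilinear form on $J/J^2$ with values in $A$.
\end{lemma}

\begin{proof}
The formula is alternating and multilinear on $J$. It therefore suffices to prove that $\omega(x_0x_1,x_2,\dots,x_q)=0$ for all $x_0,\dots,x_q\in J$.

Write $f(x_1,\dots,x_q)=\ell X_1(x_1)\cdots X_q(x_q)\varphi$. For $z_0,\dots,z_q\in J$ and $0\leq i\leq q$, put
\[
g_i=\ell\,X_1(z_0)\cdots X_i(z_{i-1})\;X_0(z_i)\;X_{i+1}(z_{i+1})\cdots X_q(z_q)\,\varphi .
\]
By \eqref{leibniz} we have $f(z_0,\dots,z_{i-1}z_i,\dots,z_q)=g_{i-1}+g_i$, and by \eqref{killed} we have $g_0=g_q=0$. Hence
\begin{equation}\label{telescope}
\sum_{i=1}^q(-1)^{i-1}f(z_0,\dots,z_{i-1}z_i,\dots,z_q)=0 .
\end{equation}
Take $z_j=x_{\sigma(j)}$, multiply \eqref{telescope} by $\sgn(\sigma)$, and sum over all orderings $(\sigma(0),\dots,\sigma(q))$ of $\{0,\dots,q\}$ in which $0$ precedes $1$.

Consider the term indexed by $(\sigma,i)$. If $\{\sigma(i-1),\sigma(i)\}\neq\{0,1\}$, then exchanging these two neighbors keeps $0$ before $1$, reverses the sign, and does not change the value of $f$, since $B$ is commutative. Such terms cancel in pairs. In the remaining terms $\sigma(i-1)=0$ and $\sigma(i)=1$. Deleting $0$ from the ordering matches these terms bijectively with the permutations $\tau\in\mf{S}_q$, and $\sgn(\tau)=(-1)^{i-1}\sgn(\sigma)$. Their sum is thus $\omega(x_0x_1,x_2,\dots,x_q)$, which must be zero.
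\end{proof}

\begin{prop}\label{det}
In the above setting, let $c$ and $e$ be nonnegative integers with $c+e<n$, and suppose that:
\begin{enumerate}
\item $\ell\varphi$ generates the ideal $\vpi^eA$;
\item $y_1,\dots,y_q$ are elements of $J$ such that $X(y_i)$ is the scalar matrix $\epsilon_i$;
\item $\Phi=J/J^2$ has an $\OO$-submodule $C$ of length at most $c$ such that $\Phi/C$ is generated over $\OO$ by $q$ elements.
\end{enumerate}
Then $\lg\bigl(\Phi/\sum_i\OO y_i\bigr)\leq c+e$.
\end{prop}

\begin{proof}
We may assume $q\geq1$. Let $x_1,\dots,x_q\in\Phi$ generate $\Phi/C$, and write $y_i\equiv\sum_jP_{ij}x_j \pmod C$ with $P\in\Mat_q(\OO)$. Since $X_i(y_j)=\delta_{ij}$, we have $\omega(y_1,\dots,y_q)=\ell\varphi$. Since $\vpi^cC=0$, the alternating form $\vpi^c\omega$ descends to $\Phi/C$. Therefore
\[
\vpi^c\,\ell\varphi=\vpi^c\det(P)\,\omega(x_1,\dots,x_q)\qquad\text{in }\OO/\vpi^n .
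\]
The left side has valuation $c+e<n$, so $\ord_\vpi\det(P)\leq e$. The module $\Phi/(C+\sum_i\OO y_i)$ is a quotient of $\OO^q/\OO^qP$, which has length $\ord_\vpi\det(P)$. The proposition follows.
\end{proof}

\section{One set of Taylor--Wiles primes}\label{tw}

From now on the hypotheses of Theorem \ref{main} are in force; in particular $p\geq5$. Passing to the unramified quadratic extension of $E$ extends scalars in all the rings and modules of that theorem and changes none of its numerical invariants. We may thus assume that $k$ contains the eigenvalues of every element in the image of $\br$.

A \emph{Taylor--Wiles set of level $n$} is a finite set $Q$ of primes $v\notin S$ such that $N(v)\equiv1\pmod{p^n}$ and $\br(\mr{Frob}_v)$ has distinct eigenvalues. For $v\in Q$, choose an eigenvalue $\alpha_v\in\OO$ of $\rho(\mr{Frob}_v)$, and let $\Delta_v$ be the maximal $p$-power quotient of $(\OO_F/v)^\times$. Put $\Delta_Q=\prod_{v\in Q}\Delta_v$, and let $\mf{a}_Q\subset\OO[\Delta_Q]$ be the augmentation ideal. Let $U_Q\subset U$ consist of the elements that, at each $v\in Q$, are upper triangular modulo $v$ with diagonal entries having the same image in $\Delta_v$. Let $M_Q$ be the localization of $S(U_Q,\OO)$ at the ideal generated by $\vpi$, the $T_v-\lambda(T_v)$ for $v\notin S\cup Q$, and the $U_{\vpi_v}-\alpha_v$ for $v\in Q$.

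The deformation problem is that of \cite[\S3]{KP}. Fix a bounded interval containing the Hodge--Tate weights of $\rho$. For each $v\mid p$, fix a finite extension $F'_v/F_v$ over which the Galois representations of all eigenforms in all the modules $M_Q$ become semistable.\footnote{Such an extension exists, for the reason given in \cite{KP}. By local--global compatibility \cite{Skinner}, the level $U_v$ bounds the conductors of the Weil--Deligne representations in question. As $p$ is odd, a semisimple two-dimensional representation of the Weil group is a sum of characters or is induced from a character of one of the three quadratic extensions of $F_v$. These characters have bounded conductor, so they have finitely many restrictions to inertia.} Call a finite $\Z_p[\gal{F_v}]$-module \emph{allowed} if it is a quotient of a lattice in a representation that is semistable over $F'_v$ with weights in the fixed interval. Allowed modules are closed under submodules, quotients and finite direct sums, so the following rings exist by \cite[\S1]{Ram}.
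\begin{itemize}
\item For $v\in S_f$, the ring $\overline{R}{}_v^\square$ classifies lifts of $\br|_{\gal{F_v}}$ with determinant $\det(\rho)$ whose Artinian quotients are allowed if $v\mid p$.
\item The ring $R_Q$ classifies deformations of $\br$, unramified outside $S\cup Q$, with determinant $\det(\rho)$ and with the same condition at each $v\mid p$.
\end{itemize}
The representation $\rho$ defines augmentations of these rings to $\OO$, with kernels $\mf{p}_v$ and $\mf{p}_Q$. Set
\[
C_v=\mf{p}_v/\mf{p}_v^2\cong\Omega_{\overline{R}{}_v^\square/\OO}\otimes_{\overline{R}{}_v^\square,\rho}\OO,\qquad
\Phi_Q=\mf{p}_Q/\mf{p}_Q^2 .
\]
Associating to a cocycle $z$ the lift $(1+\epsilon z)\rho$ identifies $\Hom_\OO(C_v,\OO/\vpi^m)$ with a submodule of $Z^1(\gal{F_v},W_m)$ containing the coboundaries, and likewise with coefficients in $\OO$. The image of this submodule in $H^1(\gal{F_v},W_m)$ is the local condition $\mc{D}_S$ at $v$. The conditions $\mc{D}_{S\cup Q}$ are the same on $S$ and impose nothing on $Q$. As in \cite[Lemma 2.40]{DDT}, the universal properties give
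\begin{equation}\label{tangent}
\begin{aligned}
H^1_{\mc{D}_{S\cup Q}}(\gal{F,S\cup Q},W_m)&\cong\Hom_\OO(\Phi_Q,\OO/\vpi^m),\\
H^1_{\mc{D}_S}(\gal{F,S},W_{E/\OO}):=\varinjlim_m H^1_{\mc{D}_S}(\gal{F,S},W_m)&\cong\Hom_\OO(\Phi_\emptyset,E/\OO).
\end{aligned}
\end{equation}

We quote the usual starting data of the Taylor--Wiles method.

\begin{prop}\label{standard}
\leavevmode
\begin{enumerate}
\item For every $n\geq1$ there is a Taylor--Wiles set $Q$ of level $n$ for which the restriction map $H^1(\gal{F,S},W_1^*)\to\prod_{v\in Q}H^1(\gal{F_v},W_1^*)$ is injective.
\item There is a surjection $R_\emptyset\to\T_\emptyset$ carrying $\mf{p}_\emptyset$ onto $I$.
\item For every Taylor--Wiles set $Q$, the action of inertia at $Q$ makes $R_Q$ an $\OO[\Delta_Q]$-algebra with $R_Q/\mf{a}_QR_Q=R_\emptyset$. The module $M_Q$ is an $R_Q$-module, finite free over $\OO[\Delta_Q]$, and $M_Q/\mf{a}_QM_Q\cong M_\emptyset$ as $R_\emptyset$-modules.
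\end{enumerate}
\end{prop}

Part (1) is the Chebotarev argument in the proofs of \cite[Theorem 2.49]{DDT} and \cite[Proposition 3.2.5]{KisinFF}. For (2) and (3), see \cite[Corollary 1.8 and \S2, through Corollary 2.4]{Taylor} or \cite[\S5]{Gee}, and \cite[\S2]{KisinFM} for general coefficient lattices. Those arguments are insensitive to the level at $S$. Freeness holds because $D^\times/F^\times$ has no element of order $p$ when $[F(\zeta_p):F]>2$, and the identification of the coinvariants uses only operators at $Q$. Our condition above $p$ holds for the Hecke-algebra-valued deformation because that deformation embeds in a finite product of Galois representations of eigenforms in $M_Q$.

The next lemma is also well known; compare \cite[\S1.2]{Allen}.

\begin{lemma}\label{local}
For $v\mid p$, a cocycle $z\in Z^1(\gal{F_v},W)$ belongs to $\Hom_\OO(C_v,\OO)$ if and only if its class lies in $H^1_g(\gal{F_v},W_E)$. For $v\in S_f$, the rank of $C_v$ is $3+[F_v:\Q_p]$ if $v\mid p$, and is $3$ otherwise.
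\end{lemma}

\begin{proof}
Liu \cite{Liu} proved that a $p$-adic representation is semistable if the reductions of a lattice in it modulo all powers of $p$ are quotients of lattices in semistable representations with uniformly bounded weights. So for $v\mid p$, the lift $(1+\epsilon z)\rho$ is a point of $\overline{R}{}_v^\square$ exactly when it is semistable over $F'_v$. An extension of semistable representations is semistable if and only if it is de Rham, and the first assertion follows.

The coboundaries in $Z^1(\gal{F_v},W_E)$ have dimension $3-h^0(\gal{F_v},W_E)$. The local Euler characteristic formula and Tate duality for $v\nmid p$, and \cite[Corollary 3.8.4]{BK} for $v\mid p$, now give
\[
\rk C_v=\begin{cases}
3+h^0(\gal{F_v},W_E(1)),&v\nmid p,\\
3+[F_v:\Q_p]+\dim_E D_{\mr{cris}}(W_E(1))^{\phi=1},&v\mid p.
\end{cases}
\]
In each case the last term is the dimension of a space of morphisms from the Weil--Deligne representation of $\rho|_{\gal{F_v}}$ to its Tate twist. All such morphisms vanish, by local--global compatibility (see \cite{Skinner}) and the genericity of $\Pi_v$ \cite[Lemma 1.1.3]{Allen}.
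\end{proof}

One computation modulo $\vpi$ counts generators at both the original and the auxiliary level.

\begin{lemma}\label{count}
\leavevmode
\begin{enumerate}
\item The $\OO$-module $\Phi_\emptyset$ is generated by $r$ elements.
\item If $Q$ is as in Proposition \ref{standard}(1), then $\Phi_Q$ has a submodule $C$ of length at most $c_S$ such that $\Phi_Q/C$ is generated by $|Q|$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be any Taylor--Wiles set. For each $v\in S_f$, let $Z_v\subset Z^1(\gal{F_v},W_1)$ be a subspace containing the coboundaries, and let $\mc{L}_v$ be its image in cohomology. Impose no condition at $Q$. In the Greenberg--Wiles formula \cite[\S2.3]{DDT}, the global $H^0$ terms vanish because $\br|_{\gal{F(\zeta_p)}}$ is absolutely irreducible. The local term $\dim\mc{L}_v-h^0(\gal{F_v},W_1)$ equals $\dim Z_v-3$ for $v\in S_f$. It equals $h^0(\gal{F_v},W_1^*)=1$ for $v\in Q$, and it equals $-1$ at each infinite place since $\br$ is odd. Lemma \ref{local} gives $\sum_{v\in S_f}(\rk C_v-3)=[F:\Q]$, so the formula reads
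\begin{equation}\label{gw}
\dim H^1_{\mc{L}}(\gal{F,S\cup Q},W_1)=\dim H^1_{\mc{L}^\perp}(\gal{F,S\cup Q},W_1^*)+|Q|+\sum_{v\in S_f}(\dim Z_v-\rk C_v).
\end{equation}

(1): Take $Q=\emptyset$ and $Z_v=\Hom_\OO(C_v,k)$, of dimension $\rk C_v+t_v$. Then \eqref{tangent} and \eqref{gw} give $\dim\Hom_\OO(\Phi_\emptyset,k)=r$.

(2): Choose a representative of the universal deformation over $R_Q$ that specializes to $\rho$. It induces maps $C_v\to\Phi_Q$. Let $C$ be the sum of the images of the $(C_v)_{\mr{tor}}$, so that $\lg C\leq c_S$. Take $Z_v=\Hom_\OO(C_v/(C_v)_{\mr{tor}},k)$, of dimension $\rk C_v$. This is the reduction of $\Hom_\OO(C_v,\OO)$, so it contains the coboundaries. By \eqref{tangent}, the left side of \eqref{gw} is $\dim\Hom_\OO(\Phi_Q/C,k)$. A class in the dual Selmer group is locally trivial at $Q$, so it comes from $H^1(\gal{F,S},W_1^*)$, and it vanishes by the choice of $Q$. Hence $\dim\Hom_\OO(\Phi_Q/C,k)=|Q|$.

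In both cases we conclude by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=c_S+\psi+1$, and choose $Q=\{v_1,\dots,v_q\}$ of level $n$ as in Proposition \ref{standard}(1). Let $\gamma_i$ generate $\Delta_{v_i}$, and let $y_i\in\mf{p}_Q$ be the image of $\gamma_i-1$. Since $R_Q/\mf{a}_QR_Q=R_\emptyset$, we have
\[
\Phi_\emptyset=\Phi_Q\Big/\sum_i\OO y_i .
\]

Let $A$ and $\Lambda$ be as in \S\ref{setup}. The order of $\gamma_i$ is divisible by $p^n$, hence is zero in $A$, so $\gamma_i\mapsto1+\epsilon_i$ defines a homomorphism $\OO[\Delta_Q]\to\Lambda$. By Proposition \ref{standard}(3), the $\Lambda$-module $M_Q\otimes_{\OO[\Delta_Q]}\Lambda$ is finite free. In a basis, the action of $R_Q$ on it is a homomorphism $X\colon R_Q\to\Mat_s(\Lambda)$ with $X(y_i)=\epsilon_i$, and $X_0$ is the action of $R_Q$ on $M_\emptyset/\vpi^nM_\emptyset$. By \eqref{eigen}, the reductions of $\ell$ and $\varphi$ satisfy \eqref{killed} for $J=\mf{p}_Q$, and $\ell\varphi$ generates $\vpi^\psi A$.

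By Lemma \ref{count}(2), Proposition \ref{det} applies with $c=c_S$ and $e=\psi$. It gives $\lg\Phi_\emptyset\leq c_S+\psi$, which by \eqref{tangent} proves finiteness and the first inequality. Since $I/I^2$ is a quotient of $\Phi_\emptyset$, Lemmas \ref{count}(1) and \ref{compare} give $\psi\leq d_r$.

Finally, after multiplication by a power of $p$, any class in $H^1_g(\gal{F,S},W_E)$ is represented by a cocycle $z$ with values in $W$. By Lemma \ref{local}, $(1+\epsilon z)\rho$ is an $\OO[\epsilon]/(\epsilon^2)$-point of $R_\emptyset$ lifting $\rho$. Such points are classified by $\Hom_\OO(\Phi_\emptyset,\OO)=0$, so the class is zero.
\end{proof}

As in \cite{KP}, a quadratic base change handles fields of odd degree. Let $\rho_0$ be attached to $\Pi_0$ over a totally real field $F_0$ of odd degree, with set of bad places $S_0$, and assume the three hypotheses of Theorem \ref{main}. By weak approximation, choose $\beta\in F_0^\times$ that is a square at every place of $S_0$ and a uniformizer at some prime outside $S_0$. Then $F=F_0(\sqrt\beta)$ is totally real and split at $S_0$. It ramifies outside $S_0$, so it is linearly disjoint from the compositum of $F_0(\zeta_p)$ and the field cut out by $\br_0$. The base change $\Pi$ of $\Pi_0$ to $F$ is therefore cuspidal and satisfies the same hypotheses. Define $\mc{D}_{S_0}$ and $\mc{D}_S$ using the same local choices at a place of $S_0$ and at the two places above it.

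\begin{thm}\label{basechange}
In this situation $H^1_g(\gal{F_0,S_0},\ad^0(\rho_0)\otimes E)=0$, and
\[
\lg H^1_{\mc{D}_{S_0}}(\gal{F_0,S_0},\ad^0(\rho_0)\otimes E/\OO)\leq c_S+\psi\leq c_S+d_r,
\]
where the constants are those of $\Pi$. Here $c_S=2\sum_{v_0}c_{v_0}$, the sum running over the finite places of $S_0$.
\end{thm}

\begin{proof}
Restriction from $F_0$ to $F$ is injective on cohomology because $p$ is odd, and it preserves the local conditions because $S_0$ splits in $F$. Now apply Theorem \ref{main}.
\end{proof}

\section{Implications and limitations}

The bound $c_S+\psi$ exceeds the true length by at most the local terms.

\begin{cor}\label{twosided}
Under the hypotheses of Theorem \ref{main},
\[
\psi\ \leq\ \lg H^1_{\mc{D}_S}(\gal{F,S},W_{E/\OO})\ \leq\ \psi+c_S .
\]
In particular, if every $C_v$ is torsion-free, then the Selmer group and the congruence module have the same length.
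\end{cor}

\begin{proof}
The first paragraph of the proof of Lemma \ref{compare}, with $\Fitt_{\T_\emptyset}(I)$ in place of $\Fitt_{\T_\emptyset}(IM_\emptyset)$, gives the standard inequality $\psi\leq\lg(I/I^2)$. Moreover $\lg(I/I^2)\leq\lg\Phi_\emptyset$.
\end{proof}

Proposition \ref{det} asks only for a left and a right eigenvector with nonzero pairing. It assumes neither self-duality nor multiplicity one; the latter served only to relate $\ell(\varphi)$ to the invariants of $M_\emptyset$ in Theorem \ref{main}. We therefore expect it to be usable in higher rank wherever analogues of Proposition \ref{standard} and Lemma \ref{count} are available. On the other hand, the matrices $X_i$ exist because $M_Q$ is free, to first order, over the diamond operators, and we also used that its coinvariants are $M_\emptyset$. The argument as it stands thus gives no bound for the small residual images treated in \cite{NT}, a problem raised in \cite[\S4]{KP}.

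\end{document}
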